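# Exact percolation time of activity driven networks with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the temporal percolation problem for activity driven networks with memory, in which an agent's tendency to form new ties decreases with the number of ties it already has. For any memory function and any activity distribution with finite mean, we prove that the relative size of the largest component of the integrated network converges to the survival probability of an explicit branching process. The percolation time $T_p$, when positive, is the first root of a scalar equation $\mu(T)+\sqrt{\nu(T)}=1$, whose terms are computed from the dynamics of a single agent. Without memory, this equation gives the threshold of Starnini and Pastor-Satorras. We also obtain the mean cluster size, a necessary and sufficient condition for $T_p>0$, and the growth of the giant component above $T_p$. For activities with tail exponent $\gamma$ and memory exponent $\beta$, the threshold is positive exactly when $(\gamma-1)(1+\beta)>2$. Memory can therefore restore a transition that heterogeneity alone would remove.

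## I. Introduction

Social contacts are short lived, and the systems they form are best described as temporal networks [1]. Keeping every link observed up to a time $T$ produces the integrated network, which starts as a collection of small clusters and eventually develops a giant component. The time $T_p$ at which this happens is a basic scale of the system, since nothing that starts from one individual and travels along contacts can reach a finite fraction of the population earlier.

The standard setting for this question is the activity driven model [2], in which each agent contacts random partners at its own rate $a$. Starnini and Pastor-Satorras [3] found its percolation time,

$$T_p=\frac{1}{\langle a\rangle+\sqrt{\langle a^2\rangle}}, \tag{1}$$

and estimated the size of the giant component by neglecting degree correlations. Because links are independent in this model, Eq. (1) also follows rigorously from the theory of inhomogeneous random graphs [4]. The calculation has since been extended to aging activation patterns [5] and to group interactions [6]. In all these cases, the activations of an agent do not depend on the network built so far.

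Real agents do react to that network. Karsai, Perra and Vespignani [7] observed that a person with $k$ ties contacts someone new with a probability $p(k)$ that decreases with $k$. Ubaldi et al. [8] fitted the form $p(k)=(1+k/k_0)^{-\beta}$ to data and derived the resulting degree distribution. Simulations show that such memory slows the growth of the largest component [7], and scaling forms for this growth have been proposed in a related model [9]. To our knowledge, the percolation time with memory has not been determined. The difficulty is that each link changes the future behavior of both its endpoints, so that links are no longer independent.

Degree dependent processes have also been studied in random graph theory. Thresholds are known for the minimum degree process [10], for linear preferential attachment on a fixed vertex set [11], and for processes with bounded degrees [12,13]. The closest in method to our work is Ref. [13], which identifies a multitype branching limit and characterizes the critical time by an eigenvalue problem. These results do not cover heterogeneous activities with a general memory function.

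Here we determine the percolation time and the giant component for arbitrary activities and memory. The main step is to reduce the threshold condition of a branching process with a continuum of types to one scalar equation, Eq. (18), of which Eq. (1) is the memoryless case. The same reduction gives the mean cluster size and the critical behavior, including the heavy tailed regime.

## II. The activity driven model with memory: Definition and local properties

### A. Definition

Each of $N$ agents carries a *mark* $(a_i,p_i)$. It consists of an activity $a_i>0$ and a nonincreasing memory function $p_i:\{0,1,2,\dots\}\to(0,1]$. The marks are independent with a common law $F$, and we assume only that $\langle a\rangle<\infty$.

Agent $i$ becomes active at the times of a Poisson process of rate $a_i$. If its degree in the integrated network is then $k$, with probability $p_i(k)$ it contacts an agent drawn uniformly from the population. This adds a link, unless the link would be a loop or a duplicate. With the remaining probability it repeats an old contact, if it has one, and the integrated network does not change. The degree $k$ counts both initiated and received links.

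The choice $p\equiv1$ is the model of Ref. [3] in continuous time. As in that work, each activation produces one contact, and we take $N\to\infty$ at fixed $T$. Below, $c$ and $C$ denote positive constants, and $x\asymp x'$ means $cx'\le x\le Cx'$.

### B. Local structure

Give each ordered pair $(i,j)$ a Poisson process of *proposals* with rate $a_i/N$, each with a uniform label $U\in[0,1]$. A proposal is accepted if $U\le p_i(k)$, where $k$ is the degree of $i$ just before it. The accepted proposals generate the model.

The proposals themselves form the memoryless network, whose local structure is standard [4,14]. Consider the following random tree. The root has a mark with law $F$. A vertex of activity $a$ sends proposals at rate $a$ to children with mark law $F$. It receives proposals at rate $\langle a\rangle$ from children with mark law $aF/\langle a\rangle$. Breadth-first exploration couples the neighborhoods of any fixed radius of two random agents to two independent copies of this tree, with probability tending to one. The coupling includes marks, times and labels.

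Whether a proposal is accepted depends on its sender's mark, its sender's own proposals, and the fate of the proposals that the sender received earlier. It is therefore decided by chains of received proposals with decreasing times. In the tree, the expected number of such chains descending $j$ steps from a vertex is at most $(\langle a\rangle T)^j/j!$. Every decision thus depends on an almost surely finite neighborhood. This localization argument is the one used in Ref. [13].

Let $S_\ell(T)$ be the probability that the accepted cluster of the root has at least $\ell$ vertices. The coupling for one agent gives the mean, and the coupling for two agents gives a vanishing variance, in the limit

$$\frac1N\,\#\{\text{agents in components of size}\ge\ell\}\to S_\ell(T)\quad\text{in probability}. \tag{2}$$

The same holds for any other property decided by a finite neighborhood.

A proposal from a child to its parent is accepted or rejected according to the child's subtree and the label alone. The accepted proposals that a vertex receives from its children therefore form a Poisson process, independent of its mark and of its own proposals. Call its intensity $h(t)$. The degree $K_t$ of the root is then a birth process with rates

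$$r_k(t)=a\,p(k)+h(t),\qquad h(t)=\langle X_t\rangle,\qquad X_t=a\,p(K_{t^-}). \tag{3}$$

Here $\langle\cdot\rangle$ averages over the mark and the dynamics. The function $h$ is continuous, positive and at most $\langle a\rangle$. Equation (3) determines it uniquely: coupling two solutions gives $|h-\tilde h|(t)\le\langle a\rangle\int_0^t|h-\tilde h|$, and Gronwall's inequality applies.

Write $\langle\cdot\rangle_s$ for the average when one extra link is added to the agent at time $s$. Seen from a parent, a link created at time $s$ has *type* $(s,+)$ if the parent initiated it, and $(s,-)$ if the parent received it. The mark and the further links of the child have the laws

$$\mathbb E_{s,+}[\,\cdot\,]=\langle\,\cdot\,\rangle_s,\qquad \mathbb E_{s,-}[\,\cdot\,]=\frac{\langle X_s\,\cdot\,\rangle_s}{h(s)}. \tag{4}$$

In the first case, the child is a fresh agent that receives a link at time $s$. In the second, its activity bias and the acceptance of its proposal together give the weight $X_s/h(s)$.

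The history of a vertex depends on its children's subtrees only through which proposals were accepted. Given that history, the branches attached to its links are therefore independent, with laws that depend only on their types. The cluster of the root is thus a multitype branching process.

### C. Single agent quantities

The threshold will be expressed through two kernels,

$$A(s,t)=\langle X_t\rangle_s,\qquad G(s,t)=\langle X_sX_t\rangle_{\min(s,t)}. \tag{5}$$

For $t<s$ we have $A(s,t)=h(t)$. For $s<t$, in terms of the transition probabilities $P_{kl}(s,t)$ of the birth process (3),

$$\begin{aligned}
A(s,t)&=\Big\langle\sum_{k,l}P_{0k}(0,s)\,P_{k+1,l}(s,t)\,ap(l)\Big\rangle,\\
G(s,t)&=\Big\langle\sum_{k,l}P_{0k}(0,s)\,ap(k)\,P_{k+1,l}(s,t)\,ap(l)\Big\rangle .
\end{aligned}$$

Neither kernel depends on $T$. Both are at least some $c>0$ on $[0,T]^2$, because with probability at least $e^{-(a+\langle a\rangle)T}$ the agent acquires no other link. Also $A\le\langle a\rangle$. If $D_T$ is the number of links that the agent initiates, then

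$$\int_0^T h=\langle D_T\rangle,\qquad \iint_{[0,T]^2}G=\langle D_T(D_T-1)\rangle. \tag{6}$$

To estimate $D_T$, let $\bar D_T$ be the number of links that the agent would initiate, from the same proposals, if it received none. Since $p$ is nonincreasing, induction over the jump times gives

$$D_T\le\bar D_T\le K_T. \tag{7}$$

The first bound also holds when an extra link is added, and $\bar D_T$ is independent of the received links. Define the degree scale of an agent by

$$n=\min\{k\ge1:\ ap(k)\le k\}.$$

The jump rate of $\bar D$ is at least $n-1$ below level $n$, and at most $n$ from that level on. Hence $\bar D_T$ lies stochastically between $\min\{n,\mathrm{Po}(T(n-1))\}$ and $n+\mathrm{Po}(Tn)$, where Po denotes a Poisson variable. Moreover, $D_T=\bar D_T$ if no link is received, which has probability at least $e^{-\langle a\rangle T}$. Given the mark, and for fixed $T>0$ and $j$, it follows that

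$$\mathbb E(1+\bar D_T)^j\le Cn^j,\qquad \mathbb P(D_T\ge cn)\ge c\quad\text{for all large }n. \tag{8}$$

## III. Generating functional approach to the giant component

For a function $f=(f_+,f_-)$ from types to $[0,1]$, define

$$\Phi f(s,\pm)=1-\mathbb E_{s,\pm}\prod_e[1-f(e)],$$

where $e$ runs over the further links of the child up to time $T$. This functional can be computed from linear equations. Set $w_k=ap(k)(1-f_+)+h(1-f_-)$, and let $Q$ and $W$ be the bounded solutions of

$$\begin{aligned}
\dot Q_k&=w_{k-1}Q_{k-1}-r_kQ_k, & Q_k(0)&=\delta_{k0},\\
\dot W_k&=r_kW_k-w_kW_{k+1}, & W_k(T)&=1,
\end{aligned}$$

with $Q_{-1}=0$. Splitting the product at time $s$ and using the Markov property gives

$$\begin{aligned}
\Phi f(s,+)&=1-\Big\langle\sum_kQ_k(s)W_{k+1}(s)\Big\rangle,\\
\Phi f(s,-)&=1-\frac1{h(s)}\Big\langle\sum_k ap(k)\,Q_k(s)W_{k+1}(s)\Big\rangle.
\end{aligned}\tag{9}$$

By dominated convergence, $\Phi f$ is continuous on the compact set of types.

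The probability that a branch is infinite is $\rho=\lim_j\Phi^j1$. It is a fixed point of $\Phi$, and it dominates every $f$ with $f\le\Phi f$. The root cluster is infinite with probability

$$S(T)=\lim_{\ell\to\infty}S_\ell(T)=1-\Big\langle\sum_kQ_k(T)\Big\rangle\Big|_{f=\rho}. \tag{10}$$

Any agent has a positive chance of acquiring links of either sign in any time interval. Thus either $\rho\equiv0$ and $S=0$, or $\rho>0$ everywhere and $S>0$.

The function $\theta\mapsto1-\prod_e(1-\theta x_e)$ is concave, and strictly so when two of the $x_e$ are positive. For $f>0$ and $0<\theta<1$, it follows that

$$\Phi f<\frac{\Phi(\theta f)}{\theta}\ \uparrow\ Mf\quad\text{as }\theta\downarrow0,\qquad Mf(s,\pm)=\mathbb E_{s,\pm}\sum_ef(e). \tag{11}$$

*Continuity of $S$.* A finite cluster stays unchanged for a positive time, so $S$ is right continuous. For left continuity, suppose that $\rho>0$ at time $T$, and fix $\theta<1$. Equation (11) and compactness give $\Phi(\theta\rho)\ge\theta\rho+\delta$ for some $\delta>0$.

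Lowering the final time to $T'$ changes $\Phi$ by at most the probability of a link in $(T',T]$. For every type with $s\le T'$, this is at most

$$\big\langle(1+a/\min h)\,\min\{1,(a+\langle a\rangle)(T-T')\}\big\rangle,$$

which is below $\delta$ when $T'$ is close to $T$. The survival probabilities at time $T'$ then dominate $\theta\rho$. Hence $S(T^-)\ge\theta S(T)$, and we let $\theta\uparrow1$.

*The finite network.* Let $L_1$ and $L_2$ be the sizes of the two largest components. Equation (2), with $\ell\to\infty$, shows that $(L_1+L_2)/N\le S(T)+o(1)$ in probability. For the lower bound we use a sprinkling argument of the kind applied to dependent processes in Ref. [15].

Fix $T'<T$ and $\xi>0$. Call an agent *slow* if its current rate $a_ip_i(k_i)$ is below $\eta$. By Sec. II B, we can choose $\eta>0$ so that, with probability tending to one, at most $\xi N/2$ agents are slow at time $T$, and hence at all earlier times.

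Let $\mathcal B$ be the union of the components of size at least $\ell$ at time $T'$. These components can be split into two groups in at most $2^{N/\ell}$ ways. Consider a split with at least $\xi N$ agents on each side. While no link crosses it and at most $\xi N/2$ agents are slow, crossing links appear at rate at least $\eta\xi^2N/2$. The probability that both conditions persist until $T$ is therefore at most $\exp[-\eta\xi^2(T-T')N/2]$.

For large $\ell$, a union bound shows that every such split is crossed, with probability tending to one. This forces $L_1(T)\ge|\mathcal B|-3\xi N$, since otherwise the components at time $T$ could be grouped into an uncrossed split. Now $|\mathcal B|/N\to S_\ell(T')\ge S(T')$. Letting $\xi\downarrow0$ and $T'\uparrow T$, we conclude that for every $T$

$$\boxed{\ L_1/N\to S(T),\qquad L_2/N\to0\quad\text{in probability.}\ } \tag{12}$$

## IV. Effect of memory on the percolation threshold

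### A. A scalar criterion

We regard $A$ and $G$ as integral operators on $[0,T]$. We write $A^*$ for the transpose of $A$, and $(u,v)=\int_0^Tuv$.

Set $u=f_+$ and $v=hf_-$. A link is initiated at time $t$ with intensity $X_t$ and received with intensity $h(t)$. In either case, the agent continues with its degree raised by one. Equations (4) and (5) therefore give

$$(Mf)_+=(1,v)+Au,\qquad h\,(Mf)_-=Gu+A^*v. \tag{13}$$

The variable $v$ enters the first equation only through the number $(1,v)$, because targets are chosen uniformly. This is what makes a scalar criterion possible. Define

$$y=\sum_{j\ge0}A^j1,\qquad R(T)=(y,Gy)\in[0,\infty]. \tag{14}$$

We claim that

$$S(T)>0\iff R(T)>1. \tag{15}$$

Suppose first that $R\le1$. Since $G\ge c$, the function $y$ is integrable, and so $y=1+Ay$ is bounded. Assume that $\rho>0$, and put $u=\rho_+$, $v=h\rho_-$ and $Z=(1,v)>0$. By Eqs. (11) and (13),

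$$u<Z+Au,\qquad v\le Gu+A^*v.$$

Iterating the first inequality gives $u<Zy$. Multiplying the second by $y$, integrating, and using $Ay=y-1$ gives $Z\le(y,Gu)$. Hence $Z<ZR\le Z$, a contradiction.

Suppose next that $R>1$. Let $G_b$ be the kernel $G$ with the contribution of agents with $a>b$ removed, so that it is bounded and continuous. By monotone convergence, we can choose $b$ and $m$ such that $u=\sum_{j\le m}A^j1$ satisfies $(u,G_bu)>1$. Put $v=\sum_{j\le m}(A^*)^jG_bu$, so that $(1,v)=(u,G_bu)>1$. Then

$$(1,v)+Au>1+Au\ge u,\qquad Gu+A^*v\ge v+(A^*)^{m+1}G_bu>v.$$

The continuous positive function $f=(u,v/h)$ thus satisfies $Mf>f$ everywhere. By Eq. (11), the open sets $\{\Phi(\theta f)>\theta f\}$ increase as $\theta\downarrow0$ and cover all types. By compactness, one of them contains every type. Therefore $\rho\ge\theta f>0$, which proves Eq. (15).

The function $R$ is left continuous by monotone convergence, and $R(T)\ge R(T')+c(T^2-T'^2)$ for $T'<T$ in any bounded interval. Also $R\ge\langle D_T(D_T-1)\rangle$. This diverges as $T\to\infty$, because $2\langle D_T\rangle=\langle K_T\rangle\ge\langle\bar D_T\rangle\to\infty$. A giant component therefore exists exactly when $T>T_p$, where

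$$T_p=\sup\{T:R(T)\le1\}<\infty.$$

If $\langle n^2\rangle=\infty$, Eqs. (6) and (8) give $R=\infty$ for all $T>0$. If $\langle n^2\rangle<\infty$, then $G$ is integrable on every square. Since $y\le1/(1-\langle a\rangle T)$ for small $T$, we then have $R\to0$ as $T\to0$. Hence

$$\boxed{\ T_p>0\iff\langle n^2\rangle<\infty.\ } \tag{16}$$

### B. The threshold equation

Assume from now on that $\langle n^2\rangle<\infty$. Let $\phi$ solve the Volterra equation

$$\phi(s)=1-\int_s^T[h(t)-A(s,t)]\,\phi(t)\,dt, \tag{17}$$

and define

$$\mu(T)=(h,\phi),\qquad \nu(T)=(\phi,G\phi).$$

The kernel $h(t)-A(s,t)$ is the mean drop in an agent's rate at time $t$ caused by one extra link at time $s$. It is bounded, so $\phi$ is unique and depends on $T$ in a locally Lipschitz way, uniformly in $s$. In particular, $\mu$ and $\nu$ are continuous.

Since $A(s,t)=h(t)$ for $t<s$, the equation $y=1+Ay$ is Eq. (17) with the constant $1$ replaced by $1+(h,y)$. If $y$ is bounded, it follows that $\phi>0$, $\mu<1$, and

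$$y=\frac{\phi}{1-\mu},\qquad R=\frac{\nu}{(1-\mu)^2}.$$

Conversely, if $\phi>0$ and $\mu<1$, then $\phi/(1-\mu)$ is a positive solution of $y=1+Ay$. It dominates the series (14), which is therefore bounded.

These conditions hold for all $T\le T_p$, and by continuity they hold slightly beyond $T_p$. So $R$ is continuous there, with $R<1$ before $T_p$ and $R>1$ after it. We conclude that **$T_p$ is the smallest positive root of**

$$\boxed{\ \mu(T)+\sqrt{\nu(T)}=1.\ } \tag{18}$$

Without memory, $\phi=1$, $\mu=\langle a\rangle T$ and $\nu=\langle a^2\rangle T^2$, and Eq. (18) becomes Eq. (1).

The same quantities give the mean size $\chi$ of the root cluster for $T<T_p$. Let $u$ and $v/h$ be the mean sizes of branches of types $+$ and $-$, and let $Z=(1,v)$. They form the minimal solution of

$$u=1+Z+Au,\qquad v=h+Gu+A^*v.$$

Thus $u=(1+Z)y$ and $Z=(h,y)+(1+Z)R$. Using $\chi=1+Z+(h,u)$ and $1+(h,y)=1/(1-\mu)$, we find

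$$\chi(T)=\frac1{(1-\mu)^2-\nu}. \tag{19}$$

### C. Comparison with the independent link approximation

If initiated and received links are treated as independent, the branching matrix equation of Ref. [3] gives a time $T_0$ defined by

$$\langle D_T\rangle+\sqrt{\langle D_T(D_T-1)\rangle}=1. \tag{20}$$

By Eq. (6), this is Eq. (18) with $\phi$ replaced by $1$.

An extra link can only increase the later degree, so $A(s,t)\le h(t)$. For $T<T_0$ this gives $y\le1/(1-\langle D_T\rangle)$, and hence $R<1$. Also, $D_T$ is stochastically at most $\mathrm{Po}(aT)$. Therefore

$$T_p\ge T_0\ge\frac1{\langle a\rangle+\sqrt{\langle a^2\rangle}}.$$

To see the size of the first gap, take $p(0)=1$ and $p(k)=q$ for $k\ge1$, with any activity distribution of finite variance. Put

$$\lambda=q\langle a\rangle,\qquad H(t)=\int_0^th,\qquad V_j(t)=\Big\langle a^j\,\frac{1-e^{-(a+\lambda)t}}{a+\lambda}\Big\rangle.$$

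An agent is isolated at time $t$ with probability $e^{-at-H(t)}$. Thus $h=\lambda+(1-q)\langle ae^{-at}\rangle e^{-H}$, which integrates to

$$J(t)\equiv e^{H(t)-\lambda t}=1+(1-q)V_1(t).$$

For $s<t$ we have $A(s,t)=\lambda$ and $G(s,t)=q^2\langle a^2\rangle+q(1-q)\dot V_2(s)/J(s)$. Equation (17) gives $\phi(s)=J(s)/J(T)$. With $B=\int_0^TJ$, Eq. (18) becomes

$$q\langle a\rangle B+\Big[q^2\langle a^2\rangle B^2+2q(1-q)\int_0^TJV_2\Big]^{1/2}=1. \tag{21}$$

For $a\equiv1$, this reduces to $2q\int_0^TJ^2=1$, with $J(t)=[2-(1-q)e^{-(1+q)t}]/(1+q)$. As $q\to0$, we find $T_p\sim1/(8q)$. In the same limit, $\langle D_T\rangle=H(T)$ and $\langle D_T(D_T-1)\rangle=2q\int_0^TH$ give $T_0\sim(1-\ln2)^2/(2q)$. The approximation (20) is then too small by a factor of about $2.7$.

The minimum degree process provides an independent check, although a formal one, since it lies outside our hypotheses. In this process, a vertex of minimum degree links to a random vertex. Measuring time in links per vertex gives $h=1$. For $s<t$, while the minimum degree is at most one, the kernels vanish unless $s<\ln2<t$. In that range they are

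$$A=\frac{2-e^s}{2\ln2},\qquad G=\frac{e^s}{2\ln2}.$$

Solving $R=1$ gives

$$T_p=\ln\frac{2(1+\kappa)}{1+\kappa-\kappa\ln2}\approx0.8607,\qquad \kappa=\frac{2}{3+\sqrt{27-16\ln2}},$$

which is the value found by Kang and Seierstad [10].

## V. Application to the critical behavior with power-law memory

### A. Growth of the giant component

We now let $T\downarrow T_p>0$, with all constants uniform in $T$. In this range $1\le y\le C$.

We first show that

$$R-1\asymp T-T_p. \tag{22}$$

The lower bound follows from Sec. IV A. Since $\phi$ is Lipschitz in $T$, the upper bound follows if the derivative $2\langle D_TX_T\rangle$ of $\iint G$ is bounded. Given the mark, Eq. (7) yields

$$\mathbb E[D_TX_T]\le\mathbb E[\bar D_T\,ap(\bar D_T)]\le\mathbb E[\bar D_T]\,\mathbb E[ap(\bar D_T)]\le\frac{(\mathbb E\bar D_T)^2}{T}\le Cn^2.$$

The second step uses that an increasing and a decreasing function of one variable are negatively correlated. The third uses that $\mathbb E[ap(\bar D_t)]$, the derivative of $\mathbb E\bar D_t$, is nonincreasing. This proves Eq. (22).

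Next, let $Y$ be the number of further links of an agent that lead to infinite branches, and put $\Delta_\pm(s)=\mathbb E_{s,\pm}(Y-1)_+$. Then $\rho=M\rho-\Delta$. With $Z=(h,\rho_-)$, this reads

$$\rho_+=Z+A\rho_+-\Delta_+,\qquad h\rho_-=G\rho_++A^*(h\rho_-)-h\Delta_-. \tag{23}$$

Define $z=\sum_j(A^*)^jGy$, so that $(1,z)=R$, and let $\psi=(y,z/h)$. The first equation gives $\rho_+=Zy-\sum_jA^j\Delta_+$. Pairing the second with $y$ and substituting gives

$$Z(R-1)=(z,\Delta_+)+(y,h\Delta_-)=\Big\langle\sum_e\psi(e)\,(Y_e-1)_+\Big\rangle. \tag{24}$$

The last sum runs over the links of the root, and $Y_e$ counts its infinite branches other than $e$.

The received links with infinite branches form a Poisson process of mean $Z$. Therefore

$$1-e^{-Z}\le\rho_+\le Zy,\qquad 1-e^{-Z}\le S\le Z+(h,\rho_+),$$

and so $S\asymp Z\asymp\rho_+$, all of which tend to zero.

To bound Eq. (24) from above, note that $Y$ is dominated by $\mathrm{Po}(Z)+\mathrm{Bin}(\bar D_T,CZ)$, with or without an extra link. The two terms are independent. Given $\bar D_T$, the $j$th factorial moment of their sum is at most $\Lambda^j$, where $\Lambda=CZ(1+\bar D_T)$. By Eq. (8), the right side of Eq. (24) is then at most

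$$C\big\langle(1+\bar D_T)\min(\Lambda,\Lambda^2)\big\rangle\le CZ\big\langle n^2\min(1,nZ)\big\rangle.$$

For the lower bound, keep only the initiated links. For $m\ge2$,

$$\mathbb E(\mathrm{Bin}(m,x)-1)_+=x\sum_{j<m}[1-(1-x)^j]\ge c\min(mx,m^2x^2).$$

The right side of Eq. (24) is thus at least $cZ\langle \mathbf 1_{D_T\ge3}\,D_T^2\min(1,D_TZ)\rangle$. By Eq. (8), this dominates a constant times the contribution of large $n$ to the upper bound. It is also at least $cZ^2$, which covers bounded $n$. Combining the two bounds with Eq. (22), we obtain

$$\boxed{\ T-T_p\asymp\big\langle n^2\min(1,nS)\big\rangle.\ } \tag{25}$$

When $\langle n^3\rangle<\infty$, we can also find the amplitude. Replacing $(Y_e-1)_+$ by $\binom{Y_e}{2}$ in Eq. (24) costs at most $C\langle(1+\bar D_T)\Lambda^2\min(1,\Lambda)\rangle$, which is $o(Z^2)$ by dominated convergence. The right side becomes $\frac12\langle\sum\psi(e)\rho(e')\rho(e'')\rangle$, summed over ordered triples of distinct links.

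This trilinear form is bounded in the norm $\|f\|=\sup|f_+|+(h,|f_-|)$, because $D_T\le\bar D_T$ and the received links are Poisson and independent of $\bar D_T$. Equation (23) gives $0\le Zy-\rho_+\le CZ^2$ and $h\rho_-\le Zz$, and we have $(1,Zz-h\rho_-)=Z(R-1)$. Hence $\|\rho-Z\psi\|=o(Z)$, and

$$Z(R-1)\sim\tfrac12\Gamma Z^2,\qquad \Gamma=\Big\langle\sum\psi(e)\psi(e')\psi(e'')\Big\rangle,$$

with the sum over the same triples. Finally, $S=Z+(h,\rho_+)+O(Z^2)\sim Z/(1-\mu)$, so that

$$S\sim\frac{2(R-1)}{(1-\mu)\,\Gamma}. \tag{26}$$

This replaces the uncorrelated approximation of Ref. [3] by an asymptotically exact expression. Without memory, and with $\sigma^2=\langle a^2\rangle$, it reads

$$S\sim\frac{4\sigma(\sigma+\langle a\rangle)^3}{\langle(a+\sigma)^3\rangle}\,(T-T_p).$$

### B. Power-law activity and memory

Take $p(k)=(1+k/k_0)^{-\beta}$ with $\beta\ge0$, and activities with $\mathbb P(a>x)\asymp x^{1-\gamma}$ for large $x$, where $\gamma>2$. Then $n\asymp1+a^{1/(1+\beta)}$, so $\mathbb P(n>x)\asymp x^{-\alpha}$ with

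$$\alpha=(\gamma-1)(1+\beta).$$

By Eq. (16), the threshold is positive exactly when $\alpha>2$, that is, when

$$\gamma>\frac{3+\beta}{1+\beta}. \tag{27}$$

The right side of Eq. (25) is of order $S$, $S\ln(1/S)$ and $S^{\alpha-2}$ for $\alpha>3$, $\alpha=3$ and $2<\alpha<3$, respectively. Therefore

$$S\asymp\begin{cases}
T-T_p, & \alpha>3,\\
(T-T_p)/|\ln(T-T_p)|, & \alpha=3,\\
(T-T_p)^{1/(\alpha-2)}, & 2<\alpha<3.
\end{cases}\tag{28}$$

These are the exponents of an uncorrelated network with degree exponent $\alpha+1$ [16], which is the degree exponent found in Ref. [8]. Such an identification was used as a scaling hypothesis for a related model in Ref. [9]. Equation (28) proves it for the order parameter of the present model, despite the dependence between links.

Without memory, the threshold vanishes throughout $2<\gamma\le3$. With the memory of Ref. [7], for which $\beta=1$, it is positive for every $\gamma>2$. The giant component then grows with exponent $1/(2\gamma-4)$ for $\gamma<5/2$, and linearly for $\gamma>5/2$.

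## VI. Summary and Conclusions

We have determined the percolation transition of activity driven networks with arbitrary degree dependent memory. The giant component is unique and appears continuously, with relative size given by Eqs. (9) and (10). The percolation time is positive exactly under condition (16), and it is then the first root of Eq. (18). Memory enters that equation both through the rates of link creation and through the function $\phi$, which accounts for the links that each new link prevents. Omitting $\phi$ gives only a lower bound on $T_p$, and that bound can be too small by a substantial factor. Equations (25) and (26) describe the growth of the giant component above the threshold.

For a general memory function, Eq. (18) requires solving the single agent equations (3) and (17). For two-level memory it takes the explicit form (21). We have not treated several contacts per activation, nonuniform choice of partners, or finite-size corrections. Nor have we extended the epidemic mapping of Ref. [3], since with memory an infection can also travel along repeated contacts, which the integrated network does not record.
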